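\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\Wt}{W^{\mathrm{tot}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{KO-Theory of Complex Flag Varieties of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the Witt ring of every complex flag variety, including all
twists by line bundles, and hence all torsion in its KO-groups. The ring is
the homology of a Koszul complex that can be read off from the root system,
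and we evaluate this homology in every type. This completes the computations
of Hemmert and of Hemmert and Zibrowius, which left open a family of rings in
type $D_n$ and most of the groups in types $E_6$, $E_7$ and $E_8$.
\end{abstract}

\section*{Introduction}

A \emph{complex flag variety} is a quotient $X=G/H$ of a simply connected
compact Lie group by a \emph{Levi subgroup}, that is, by the centraliser of a
torus. The torsion in its real K-theory is governed by the Witt groups
$W^i(X)=KO^{2i}(X)/\mathrm r$, $i\in\Z_4$, where $\mathrm r$ is
realification. Indeed, by \cite[Lemma 1.2]{Z1},
\[
KO^{2i+1}(X)\cong W^{i+1}(X),\qquad
KO^{2i}(X)\cong W^{i+1}(X)\oplus\text{free part}.
\]
There are also groups $W^i(X,L)$ twisted by a line bundle $L$, and all of
these agree with Balmer's algebraic Witt groups \cite{Z2}. Together they form
the \emph{total Witt ring} $\Wt(X)$, graded by the \emph{degree} $i\in\Z_4$
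and the \emph{twist} $L\in\Pic(X)/2$.

Here is what was known. Zibrowius \cite{Z1} computed $W^*(X)$ for full flag
varieties by means of Tate cohomology. Hemmert \cite{H} extended the method
to all flag varieties of types $A_n$, $B_n$, $C_n$ and $D_n$, except that for
one family of type $D_n$ he obtained only the groups. Hemmert and Zibrowius
\cite{HZ} settled types $G_2$ and $F_4$ and some cases of type $E$ in which
the Witt ring is an exterior algebra. Their Table~1 shows many cases of type
$E$ as unknown even when $H$ has just one simple factor. Twisted groups were
computed for Grassmannians in \cite{BC}, and their vanishing was studied in
\cite{Z3}. For the related Witt-sheaf cohomology in type $A_n$, see
\cite{HMW}.

We give one formula for all of these rings. Let $\Lambda$ and $\cW$ be the
weight lattice and the Weyl group of $G$, so that
$\Pic(X)=\Hom(H,U(1))\subset\Lambda$. Let $C_H$ be the monoid of highest
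weights of the self-dual irreducible representations of the commutator
subgroup $H'$. We regard its elements as vectors in the real span of the roots
of $H$. It is free on the set $\Omega_H$ consisting of the self-dual
fundamental weights of $H'$ and the sums of dual pairs of fundamental weights.
So the monoid algebra $\Z_2[C_H]$, with basis $x^\lambda$, is a polynomial
ring. We give $x^\lambda$ degree $0$ or $2$ according as $\lambda$ is of real
or quaternionic type. Its twist is the class $L$ with
$\lambda\in\Lambda+\frac12L$. For $\omega\in\Omega_G$ put
\[
f_\omega:=\sum_{\lambda\in\cW\omega\cap C_H}x^\lambda\ \in\ \Z_2[C_H].
\]

\begin{maintheorem}\label{A}
For every complex flag variety $X=G/H$ there is an isomorphism of
$(\Z_4\times\Pic(X)/2)$-graded rings
\[
\Wt(X)\cong H_*\Bigl(\Z_2[C_H]\otimes\bigwedge(u_\omega\mid\omega\in\Omega_G),
\ \ \partial u_\omega=f_\omega\Bigr).
\]
Here $u_\omega$ is untwisted, of degree $3$ if $\omega$ is real and of degree
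$1$ if $\omega$ is quaternionic.
\end{maintheorem}

This resembles Cartan's model for the real cohomology of a homogeneous space.
The homology takes one of two forms.

\begin{maintheorem}\label{B}
Let $G$ be simple, $N=|\Omega_G|$, $d=|\Omega_H|$ and
$B=\Z_2[C_H]/(f_\omega\mid\omega\in\Omega_G)$. Consider the following list:
\begin{itemize}
\item $SO(2n+1)/SO(2m+1)\times\prod U(n_j)$, with $m<n$, $m$ odd and all
$n_j$ even;
\item $SO(2n)/SO(2m)\times\prod U(n_j)$, with $0<m<n$, and $m$ and all $n_j$
even;
\item $G=F_4$ and $H$ of type $C_3$; $G=E_7$ and $H$ of type $D_4A_1$,
$D_5A_1$ or $D_6$; $G=E_8$ and $H$ of type $D_6$, $D_7$ or $E_7$.
\end{itemize}
\textup{(a)} If $X$ is not in the list, then $B$ is a complete intersection
and
\[\Wt(X)\cong B\otimes\bigwedge(v_1,\ldots,v_{N-d}).\]
\textup{(b)} If $X$ is in the list, then
\[\Wt(X)\cong(B\ltimes M)\otimes\bigwedge(v_1,\ldots,v_{N-d-1}),\]
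where $M\cong\Hom(B,\Z_2)$ is an ideal of square zero in odd degrees.

In both cases the $v_i$ are untwisted and of odd degree.
\end{maintheorem}

Section \ref{s4} gives the relations, the degrees and the ranks. The ring left
open in \cite{H} is described in Theorem \ref{typeD}. As an exceptional
example, take $G=E_8$ and $H$ of type $E_7$. Then
\[
B=\Z_2[a,b,c]/(ab,\ b^2+ac,\ bc+a^4,\ c^2),
\]
and $W^0,W^1,W^2,W^3$ have ranks $4,0,0,4$. The non-zero element $b^2\in W^0$
annihilates $W^3$. So the Witt ring need not be the tensor product of $W^0$
with an exterior algebra on odd generators, a possibility raised in the
introduction of \cite{HZ}.

The untwisted Witt ring of a flag variety is the same over all algebraically
closed fields of characteristic not two \cite[Introduction]{H}, so the
untwisted part of our results holds over all such fields. We do not treat
other base fields. Although Theorem \ref{A} is uniform, its proof uses the
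classification of root systems.

Section \ref{s1} adapts the Tate cohomology method of \cite{Z1,H} to twists.
In Section \ref{s2} we choose generators for the Tate cohomology of
representation rings. Orbit sums and the sets $\cW\omega\cap C_H$ were already
used in \cite{HZ}. Section \ref{s3} reduces the computation to two assumptions
on these generators, which are weaker than those of \cite{H}. Section
\ref{s4} goes through the types. The calculations for the exceptional groups
are postponed to Section \ref{s5}.

\paragraph{Conventions.} $\Z_n$ means $\Z/n\Z$. Simple roots $\alpha_i$ and
fundamental weights $\omega_i$ are numbered as in Bourbaki. The longest
element of the Weyl group $\cW_H$ of $H$ is $w_H$.

\section{Witt rings and Tate cohomology}\label{s1}

\subsection{The total Witt ring}

For an abelian group with an involution $*$, put
\[
h^\pm=\ker(1\mp *)/\operatorname{im}(1\pm *),\qquad h^*=h^+\oplus h^-.
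\]
A short exact sequence induces a six-term exact sequence in $h^\pm$, and $h^*$
of a commutative ring with involution is a commutative $\Z_2$-algebra.

Let $\tilde H\to H$ be the connected covering with weight lattice
$\Lambda+\frac12\Pic(X)$. Its kernel $Z$ has character group $\Pic(X)/2$. The
group $\tilde H$ acts on $G$ by right translation, with $Z$ acting trivially.
So the ring
\[
\Wt(X):=\bigoplus_{i\in\Z_4}KO^{2i}_{\tilde H}(G)/\mathrm r
\]
is graded by the characters of $Z$. A line bundle $L$ on $X$ acquires an
$\tilde H$-equivariant square root on $G$, and thus a spin structure. The Thom
isomorphism identifies the $L$-summand of $KO^j_{\tilde H}(G)$ with
$\widetilde{KO}{}^{j+2}(\operatorname{Th}L)$. This is the twisted KO-group of
\cite{Z2}, so the summands of $\Wt(X)$ are the groups $W^i(X,L)$.

By the theorems of Hodgkin, Pittie and Steinberg \cite{P,S}, $R(H)$ is a free
$R(G)$-module, $K^0(X)=R(H)\otimes_{R(G)}\Z$ and $K^1(X)=0$. Multiplication by
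$L^{1/2}$ identifies the untwisted summand with the $L$-summand, both in
$R:=R(\tilde H)$ and in $K:=K^0_{\tilde H}(G)$. Hence
\begin{equation}\label{hodgkin}
R\text{ is free over }R(G),\qquad K=R\otimes_{R(G)}\Z.
\end{equation}

\begin{lemma}[Bousfield]\label{bous}
Complexification is a ring isomorphism $\Wt(X)\to h^*(K)$, taking the even
degrees to $h^+$ and the odd degrees to $h^-$. For $\delta\in\{0,2\}$, the
summand of degree $\delta-1$ is the kernel of the map
$h^-(K)\to KO^{2\delta}_{\tilde H}(G)$ induced by realification.
\end{lemma}
\begin{proof}
The corresponding statement holds for every compact space with $K^1=0$; see
\cite[\S1.2]{Z1} or \cite[\S1.1]{H}. Apply it to the Thom spaces
$\operatorname{Th}L$.
\end{proof}

\subsection{Degrees and squares}

We say that a virtual representation has \emph{type} $0$ if it is real and
\emph{type} $2$ if it is quaternionic. An element of $R$ of type $\delta$
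defines a class of degree $\delta$ in $\Wt(X)$. The next lemma is the twisted
version of results in \cite[\S3]{H}, and it has the same proof.

\begin{lemma}\label{deg}
\textup{(i)} Suppose that $v\in R$ satisfies $v+v^*=\sum a_iy_i$, where
$a_i\in R$, the $y_i\in R(G)$ have rank zero, and the types of $a_i$ and $y_i$
add up to $\delta\in\{0,2\}\subset\Z_4$ for each $i$. Then $[v]\in h^-(K)$ has
degree $\delta-1$.

\textup{(ii)} Every element of $h^-(K)$ has square zero.
\end{lemma}
\begin{proof}
(i) Complexification is injective on $KO^{2\delta}_{\tilde H}(\mathrm{pt})$,
so $\mathrm r(v)=\sum a_iy_i$ in that group. Each $y_i$ vanishes in
$KO^*_G(G)=KO^*(\mathrm{pt})$, hence in $KO^*_{\tilde H}(G)$. Now use Lemma
\ref{bous}.

(ii) It suffices to treat a homogeneous class $[v]$. Its square has degree
$2$. The square also equals $[vv^*]$, which has degree $0$ because $vv^*$ is
real.
\end{proof}

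\section{Representation rings and their Tate cohomology}\label{s2}

\subsection{Orbit sums}

Put $A_H:=h^+(R(H'))$. Write $S_H(\lambda)$, or $S(\lambda)$, for the sum of
the characters in the orbit $\cW_H\lambda$.

\begin{lemma}\label{orbit}
\textup{(i)} We have $h^-(R)=0$ and $h^+(R)=A_H$. The $S_H(\lambda)$ with
$\lambda\in C_H$ form a basis, and $S_H(\lambda)$ has the type and the twist
of $\lambda$.

\textup{(ii)} For a Levi subgroup $I\subset H$, the restriction $A_H\to A_I$
sends $S_H(\lambda)$ to $\sum_{\nu\in\cW_H\lambda\cap C_I}S_I(\nu)$.
\end{lemma}
\begin{proof}
The orbit sums of dominant weights form a basis of $R$, and duality permutes
them by $-w_H$. The dominant weights of $\tilde H$ fixed by $-w_H$ lie in
$C_H$. Conversely, each $\lambda\in C_H$ is the orthogonal projection of some
$\nu\in\Lambda$. Then $\lambda=\nu-\frac12(\nu+w_H\nu)$ with
$\nu+w_H\nu\in\Pic(X)$, so $\lambda$ is a weight of $\tilde H$. The type of a
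self-dual irreducible representation depends only on the class of its highest
weight modulo roots. This proves (i). For (ii), split $\cW_H\lambda$ into
$\cW_I$-orbits and note that dual pairs of orbits cancel.
\end{proof}

Suppose that for each $\varpi\in\Omega_H$ we choose $x_\varpi=S(\varpi)+{}$
(orbit sums of non-zero weights lower in the dominance order). The
corresponding monomials $x^\lambda$ then have leading term $S(\lambda)$. They
form a basis, and we obtain a graded isomorphism
\[A_H\cong\Z_2[C_H].\]
Lower dominant weights are shorter. If we only know that
$y_\varpi=S(\varpi)+{}$(orbit sums of shorter non-zero weights), then
$y_\varpi-x_\varpi$ is a polynomial in the $x_{\varpi'}$ with $\varpi'$
shorter than $\varpi$. So the $y_\varpi$ are polynomial generators as well.

We now fix generators for each simple group. They are of the first kind except
for $E_8$, which is never a factor of a proper Levi subgroup of a simple
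group. We also give them positive \emph{integer} degrees $|\cdot|$ that reduce
to their types modulo $4$.

\subsection{Ordinary types}

For $SU(n)$ let $p_k=S(1^k,0,\ldots,0,(-1)^k)$ for $k\le n/2$. Let
$\eps=S(\omega_{n/2})$ if $n$ is even and $\eps=0$ if $n$ is odd. For the other
groups, let $e_k$ be the $k$th elementary symmetric function in the
$t_i+t_i^{-1}$, where the $t_i$ are the standard characters of the torus. Let
$\Delta$ and $s_\pm$ be the spin and half-spin representations. The
generators are as follows.
\[
\begin{array}{l|l|l|l}
&\text{generators}&\text{degrees}&\text{further identities}\\\hline
SU(n)&p_k\ (k<n/2);\ \eps\ (n\text{ even})&4k;\ n&p_{n/2}=\eps^2\\
Sp(n)&e_k\ (k\le n)&2k&\\
Spin(2n+1)&e_k\ (k<n);\ \Delta&4\lceil k/2\rceil;\ 2\lceil n/2\rceil
 &e_n=\Delta^2\\
Spin(2n),\ n\text{ odd}&e_k\ (k<n)&4\lceil k/2\rceil&e_n=0,\ s_\pm:=0\\
Spin(2n),\ n\text{ even}&e_k\ (k\le n-2);\ s_\pm&4\lceil k/2\rceil;\ n
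 &e_{n-1}=s_+s_-,\ e_n=s_+^2+s_-^2
\end{array}
\]
All of them are orbit sums. We put $p_0=e_0=1$, and for $n=0$ we put
$\Delta=s_+=1$ and $s_-=0$.

A Levi subgroup has unitary blocks of sizes $n_1,\ldots,n_l$ and, outside type
$A$, one block of the ambient type of rank $m=n-\sum n_j$. In $A_H[z]$ define
\[
P(z)=\sum_kP_kz^k:=\prod_j\sum_kp_k^{(j)}z^k,\qquad
\eps:=\prod_j\eps_j,\qquad Q_k:=\sum_ie_{k-2i}P_i,
\]
where the $e$'s belong to the block of rank $m$. The polynomial $P$ has degree
$q:=\sum\lfloor n_j/2\rfloor$. By Lemma \ref{orbit}(ii), for a suitable
labelling of the half-spin representations, restriction is given by
\begin{equation}\label{class}
p_k\mapsto P_k,\quad \eps\mapsto\eps,\quad e_k\mapsto Q_k,\quad
\Delta\mapsto\Delta\eps,\quad s_\pm\mapsto s_\pm\eps .
\end{equation}
Each orbit of self-dual weights contributes exactly its own monomial here. So
the generator belonging to $\omega\in\Omega_G$ restricts to $f_\omega$. The
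maps \eqref{class} preserve integer degrees.

\subsection{Exceptional types}

For $G_2$ we take the sums of the long roots and of the short roots, both of
degree $4$.

For $F_4$ we take the orbit sums $y_1,\ldots,y_4$ of
$\omega_4,\omega_1,\omega_3,\omega_2$, of degrees $4,4,8,12$. These orbits
consist of all weights of squared length $1,2,3,6$ respectively. They meet
$C_H$ in $(1,0,0)$, $(1,1,0)$, $(1,1,1)$, $(2,1,1)$ for $H$ of type $B_3$. For
$H$ of type $C_3$ they meet it in $(1,1,0)$, $(2,0,0)$, $(2,1,1)$, $(2,2,2)$,
in the standard coordinates of $C_3$. Hence $(y_1,\ldots,y_4)$ restricts to
\begin{equation}\label{F4}
(e_1,\ e_2,\ \Delta^2,\ e_1\Delta^2)\ \text{ on }B_3,\qquad
(e_2,\ e_1^2,\ e_1e_3,\ e_3^2)\ \text{ on }C_3 .
\end{equation}

For $D_6\subset E_7$, let $s$ be the half-spin representation whose weights
lie in the weight lattice of $E_7$, and let $s'$ be the other one. The
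following is proved in Section \ref{s51}.

\begin{proposition}\label{E}
\textup{(i)} For $E_7$, let $c_2,\ldots,c_8$ be
\[
S(\omega_1),\ S(\omega_7),\ S(\omega_6),\ S(\omega_2),\ S(\omega_3),\
S(\omega_5)+S(\omega_2),\ S(\omega_4).
\]
Their restrictions to $D_6$ are
\begin{gather*}
c_2=e_2,\quad c_3=s,\quad c_4=e_4+e_1^2,\quad c_5=e_1s',\quad
c_6=s'^2+e_1e_3,\\
c_7=e_3s'+e_1^2s,\quad c_8=e_3^2+e_1^2e_4+e_2s'^2.
\end{gather*}

\textup{(ii)} On $E_6$, the elements $c_3,c_5,c_7$ restrict to zero, and
$c_2,c_4,c_6,c_8$ restrict to the orbit sums of the four elements of
$\Omega_{E_6}$.

\textup{(iii)} For $E_8$, there are elements $g_i=S(\omega)+{}$(shorter orbit
sums) with the following restrictions.
\[
\begin{array}{c|c|c|l|l}
&\omega&|g_i|&\text{to }E_7&\text{to }D_6\\\hline
g_1&\omega_8&4&c_2&e_2\\
g_2&\omega_1&8&c_4&e_4+e_1^2\\
g_3&\omega_7&12&c_6+c_3^2&e_6+e_1e_3\\
g_4&\omega_2&16&c_3c_5&e_1e_5\\
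g_5&\omega_6&16&c_8+c_2c_3^2&e_3^2+e_1^2e_4+e_2e_6\\
g_6&\omega_3&20&c_5^2+c_3c_7&e_1^2e_6+e_3e_5\\
g_7&\omega_5&24&c_5c_7+c_3^2c_6&e_5^2+e_1e_3e_6+e_1^3e_5\\
g_8&\omega_4&28&c_7^2+c_3^2c_8+c_4c_5^2&(e_3^2+e_1^2e_4+e_1^4)e_6+e_2e_5^2
\end{array}
\]
\end{proposition}

We use these generators for $E_6$, $E_7$ and $E_8$, with $|c_k|=2k$. All the
formulas are homogeneous.

\subsection{Cores}

Define the \emph{core} $I\subset H$ by replacing each simple factor $A_{n-1}$
by $A_1^{\lfloor n/2\rfloor}$, each $D_{2k+1}$ by $D_{2k}$, and $E_6$ by
$D_4$. It is a Levi subgroup with $|\Omega_I|=|\Omega_H|$. By the standard
classification of Levi subgroups \cite{C}, the cores of proper Levi subgroups
other than the torus are, up to conjugacy,
\begin{align*}
G_2&:\ A_1,\ \tilde A_1;&
F_4&:\ A_1,\ \tilde A_1,\ A_1\tilde A_1,\ B_2,\ B_3,\ C_3;\\
E_6&:\ A_1^k\ (k\le3),\ D_4;&
E_7&:\ A_1^k\ (k\le4),\ D_4,\ D_4A_1,\ D_6;\\
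&&E_8&:\ A_1^k\ (k\le4),\ D_4,\ D_4A_1,\ D_6,\ E_7.
\end{align*}
Each type is a single class, except for $A_1^3$ in $E_7$. There we write
$(A_1^3)''$ for the class of $\{\alpha_2,\alpha_5,\alpha_7\}$, and $A_1^3$ for
the class that lies in $E_6$.

\begin{lemma}\label{core}
The map $A_H\to A_I$ makes $A_I$ a free $A_H$-module of finite positive rank.
The restrictions $A_G\to A_H\to A_I$ preserve integer degrees.
\end{lemma}
\begin{proof}
A self-dual element of $R(I')$ is a root of a monic polynomial $p$ over
$R(H')$, and hence of $pp^*$, which has self-dual coefficients. So
$A_H\to A_I$ is a finite map between polynomial rings of the same dimension.
It is therefore injective and flat.

Up to conjugacy, each core in the list above lies in $B_3$ or $C_3$ for $F_4$,
in $D_4$ for $E_6$, in $D_6$ for $E_7$, and in $E_7$ for $E_8$. Thus
restrictions to cores are homogeneous by \eqref{class}, \eqref{F4} and
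Proposition \ref{E}. For $G_2$ the two generators restrict to $x^2$ and $0$,
where $x$ is the standard representation of $A_1$. Freeness now follows from
flatness, and the homogeneity of $A_G\to A_H$ follows from injectivity.
\end{proof}

\section{Outline of the Computation of Witt Rings}\label{s3}

Let $G$ be simple and $H\neq G$. Let $\mu_1,\ldots,\mu_N\in A_H$ be the
restrictions of the chosen generators of $A_G$, in some order. In type $D_n$
we allow the generator $s_+$ to be replaced by $s_++s_-$. Put
\[
\bar A:=A_H/(\mu_1,\ldots,\mu_d),\qquad B:=A_H/(\mu_1,\ldots,\mu_N).
\]
We will see in Proposition \ref{compare} that this is the ring $B$ of Theorem
\ref{B}.

\paragraph{Assumptions.}
\begin{itemize}
\item[(A1)] The sequence $\mu_1,\ldots,\mu_d$ is regular.
\item[(A2)] One of the following holds.\\
(a) $B=\bar A$.\\
(b) $B=\bar A/(\mu_{d+1})$, and the annihilator $M\subset\bar A$ of
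$\mu_{d+1}$ is generated by two elements.
\end{itemize}
Since $A_H$ is a positively graded polynomial ring in $d$ variables, (A1) says
that $\mu_1,\ldots,\mu_d$ have no non-trivial common zero over
$\overline{\mathbb F}_2$. By Lemma \ref{core} and faithful flatness, the
assumptions hold for $H$ if and only if they hold for its core.

In case (b), the ring $\bar A$ is an Artinian complete intersection, so
\[M=\Hom_{\bar A}(B,\bar A)\cong\Hom(B,\Z_2).\]
In particular, $M$ is a faithful $B$-module, and its minimal number of
generators is the dimension of the socle of $B$. We shift the degrees of $M$
up by $|\mu_{d+1}|-1$.

\begin{proposition}\label{main}
Assume \textup{(A1)} and \textup{(A2)}. Then $\Wt(X)$ and the Koszul homology
of $\mu_1,\ldots,\mu_N$ are both isomorphic, as graded rings, to
\[
B\otimes\bigwedge(v_j\mid j>d)\ \text{ in case \textup{(a)}},\qquad
(B\ltimes M)\otimes\bigwedge(v_j\mid j>d+1)\ \text{ in case \textup{(b)}}.
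\]
Here $v_j$ is untwisted of degree $|\mu_j|-1$.
\end{proposition}
\begin{proof}
\emph{Koszul homology.} Let $d'=d$ in case (a) and $d'=d+1$ in case (b). For
$j>d'$ write $\mu_j=\sum_{i\le d'}a_{ji}\mu_i$, with homogeneous untwisted
coefficients. Replacing $u_j$ by the cycle $u_j+\sum a_{ji}u_i$ splits off the
exterior factor. By (A1), the remaining differential algebra maps
quasi-isomorphically to $\bar A$ in case (a), and to
$\bar A\otimes\bigwedge(u_{d+1})$ in case (b). The homology of the latter is
$B\ltimes M$.

\emph{Lifting the generators.} The ring $R(G)$ is polynomial on the
fundamental representations minus their ranks. Some of these generators are
self-dual, and the others come in pairs $w,w^*$. Let $R_0$ be the subring
generated by the self-dual ones and the products $ww^*$. Then $R_0/2=A_G$, and
$R(G)$ is free over $R_0$. Our generators of $A_G$ arise from those of $R_0$
by a triangular substitution that respects types and has no constant terms.
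So they lift to polynomial generators $\hat\mu_1,\ldots,\hat\mu_N$ of $R_0$,
of rank zero and of the correct types. By \eqref{hodgkin} these form a regular
sequence in $R$. Put $R_j:=R/(\hat\mu_1,\ldots,\hat\mu_j)$.

The map $R_N\to K$ induces an isomorphism on $h^*$ (compare
\cite[Proposition 4.1]{Z1}). Indeed, it is a composite of maps
$Q/(ww^*)\to Q/(w,w^*)$ with $Q$ free over $\Z[w,w^*]$. The kernel of such a
map is the direct sum of the ideals $(w)$ and $(w^*)$. These are interchanged
by the involution, so the kernel has no Tate cohomology.

\emph{Tate cohomology.} We use the six-term sequences of
\[0\to R_{j-1}\xrightarrow{\hat\mu_j}R_{j-1}\to R_j\to0,\]
which respect twists. From $h^*(R)=A_H$ and (A1) we get
$h^*(R_d)=h^+(R_d)=\bar A$.

In case (b) the next sequence gives $h^+(R_{d+1})=B$, and its boundary map is
an isomorphism $h^-(R_{d+1})\cong M$. Let a homogeneous element of $M$ be
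represented by $a\in A_H$, with $a\mu_{d+1}=\sum_{i\le d}a_i\mu_i$. Lift $a$
and the $a_i$ to elements of $R$ of the same types and twists. Then
\[
a\hat\mu_{d+1}-\sum a_i\hat\mu_i=v+v^*
\]
for some $v\in R$ with the twist of $a$, and $[v]$ has boundary $a$. By Lemma
\ref{deg}(i), the image of $[v]$ in $\Wt(X)$ has degree
$|a|+|\mu_{d+1}|-1$.

For $j>d'$ we find in the same way an untwisted $v_j\in R$ with
$\hat\mu_j-\sum a_{ji}\hat\mu_i=v_j+v_j^*$. Its class has degree $|\mu_j|-1$
and boundary $1$. Since $\mu_j$ acts as zero on $h^*(R_{j-1})$, the ring
$h^*(R_j)$ is free over $h^*(R_{j-1})$ on $1$ and $[v_j]$. By Lemmas
\ref{bous} and \ref{deg}(ii), it follows that
\[
\Wt(X)\cong h^*(R_{d'})\otimes\bigwedge(v_j\mid j>d').
\]

It remains to show that $M\cdot M=0$ in case (b). Let $m_1,m_2$ generate $M$.
As $h^*(R_{d+1})$ embeds in $\Wt(X)$, we have $m_1^2=m_2^2=0$. So the element
$m_1m_2\in B$ annihilates both $m_1$ and $m_2$. Since $M$ is faithful,
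$m_1m_2=0$.
\end{proof}

To record ranks, let $F(V)$ be the Poincar\'e series of a graded vector space
$V$, in a variable $t$ and with coefficients in the group ring of $\Pic(X)/2$.
Let $\tau_\varpi$ be the twist of $x_\varpi$. In case (a),
\begin{equation}\label{ranka}
F(\Wt(X))=
\frac{\prod_{i\le d}(1-t^{|\mu_i|})}
{\prod_{\varpi\in\Omega_H}(1-\tau_\varpi t^{|x_\varpi|})}
\prod_{j>d}(1+t^{|\mu_j|-1}).
\end{equation}
In case (b), the socle of $\bar A$ has degree
$\sum_{i\le d}|\mu_i|-\sum|x_\varpi|$ and twist $\kappa=\prod\tau_\varpi$.
With $\ell=\sum_{i\le d+1}|\mu_i|-\sum|x_\varpi|-1$, this gives
\begin{equation}\label{rankb}
F(\Wt(X))=\bigl(F(B)(t)+\kappa t^\ell F(B)(t^{-1})\bigr)
\prod_{j>d+1}(1+t^{|\mu_j|-1}).
\end{equation}
The rank of $W^i(X,L)$ is the sum of the coefficients of $L\,t^k$ over all
$k\equiv i\pmod 4$.

\section{Computation of Witt rings}\label{s4}

We now verify (A1) and (A2). In each case we name $\mu_1,\ldots,\mu_d$ and, in
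case (b), also $\mu_{d+1}$. Every other generator $y$ of $A_G$ contributes an
exterior generator of degree $|y|-1$.

\subsection{Type $A_n$}

Here $d=q$. A product of polynomials with constant term $1$ over a field is
$1$ only if each factor is $1$. So $P_1,\ldots,P_q$ have no non-trivial common
zero. Moreover $P_k=0$ for $k>q$. If some $n_j$ is odd, then $\eps=0$, and we
take $P_1,\ldots,P_q$. If all $n_j$ are even, then $P_q=\eps^2$, and we take
$P_1,\ldots,P_{q-1},\eps$. In both cases (a) holds.

\begin{remark}
For the Grassmannian of planes in $\mathbb C^4$ we get
$\Wt=\Z_2[\eps_1,\eps_2]/(\eps_1\eps_2,\eps_1^2+\eps_2^2)$, with both
$\eps_j$ twisted. The twisted part is not free over the untwisted part. This
is at variance with the Structure Theorem in the arXiv version of \cite{Z3},
which we do not use. The failure of freeness can be seen directly. The class
of a point is non-zero in $h^+(K^0(X))$, because Serre duality makes
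$\chi((y+y^*)\otimes\mathcal O(-2))$ even for all $y$. This class annihilates
every twisted class, since a comparison of first Chern classes shows that
twisted classes have even rank.
\end{remark}

\subsection{Types $B_n$, $C_n$ and $D_n$}

Put $h=\lfloor m/2\rfloor+q$ and consider the sequence
\begin{equation}\label{seq}
Q_k\ \ (k\text{ odd},\ k\le m;\ k<m\text{ in type }D),\qquad
Q_2,Q_4,\ldots,Q_{2h}.
\end{equation}
It has $d$ terms. Its odd terms generate the same ideal as the odd $e_k$, and
this ideal contains every odd $Q_k$. Furthermore
\[\sum_i Q_{2i}z^i=P(z)\sum_i e_{2i}z^i\]
has degree $h$. So all $Q_k$ with $k>0$ lie in the ideal generated by
\eqref{seq}. At a common zero of \eqref{seq}, all $e_k$ and $p_k^{(j)}$ with
$k>0$ vanish, and hence so do all generators of $A_H$. Thus \eqref{seq} is
regular. There are three cases.

\begin{enumerate}
\item \emph{Type $C$; or some $n_j$ is odd; or type $D$ with $m$ odd.} All
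terms of \eqref{seq} are restrictions of generators, and any spinor generators
restrict to zero. So (a) holds.

\item \emph{Type $B$ or $D$, with $m$ and all $n_j$ even.} Then $2h=n$, and
$Q_n=e_m\eps^2$ is the square of $\Delta\eps$ or of $(s_++s_-)\eps$. We
replace $Q_n$ in \eqref{seq} by this square root. In type $B$, and in type $D$
with $m=0$, (a) holds. In type $D$ with $m>0$, the only remaining relation is
$\mu_{d+1}=s_-\eps$.

\item \emph{Type $B$, with $m$ odd and all $n_j$ even.} Then $2h=n-1$. All
terms of \eqref{seq} are restrictions of generators, and the only remaining
relation is $\mu_{d+1}=\Delta\eps$.
\end{enumerate}

\begin{lemma}\label{link}
Let $x,x',y,y'$ be homogeneous elements of positive degree in a quotient of
$A_H$ by a homogeneous ideal, and suppose that $xx',yy'$ is a regular
sequence. Then the annihilator of $xy$ modulo $(xx',yy')$ is $(x',y')$.
\end{lemma}
\begin{proof}
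Suppose $uxy=\alpha xx'+\beta yy'$. Since $x$ is regular modulo $yy'$, we have
$uy-\alpha x'=\gamma yy'$ for some $\gamma$. Since $y$ is regular modulo $x'$,
we get $u\in(x',y')$. The reverse inclusion is clear.
\end{proof}

We apply the lemma modulo all but two of $\mu_1,\ldots,\mu_d$. In type $B$ the
remaining two are $Q_m\equiv\Delta\cdot\Delta$ and
$Q_{n-1}=\eps\cdot e_{m-1}\eps$, so $M=(\Delta,e_{m-1}\eps)$. In type $D$ they
are $Q_{m-1}\equiv s_-\cdot s_+$ and $\eps\cdot(s_++s_-)$, so $M=(s_+,s_-)$.
Thus (b) holds in both families. The series needed in \eqref{rankb} is
\[F(B)=F(\bar A)-t^{|\mu_{d+1}|}F(\bar A/M),\]
where both $\bar A$ and $\bar A/M$ are complete intersections.

We spell out the untwisted ring in the case left open in \cite{H}.

\begin{theorem}\label{typeD}
Let $X=SO(2n)/SO(2m)\times\prod U(n_j)$, where $0<m<n$ and $m$ and all $n_j$
are even. Put $\pi=\prod_jp^{(j)}_{n_j/2}$ and
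\[
B^0=\frac{\Z_2[b_1,\ldots,b_{m/2-1},\delta_+,\delta_-]\otimes
\bigotimes_j\Z_2[p_1^{(j)},\ldots,p^{(j)}_{n_j/2}]}
{(\delta_+\delta_-,\ \delta_+\pi,\ \delta_-\pi,\ \rho_1,\ldots,\rho_{n/2-1})},
\]
where
$\sum\rho_iz^i=\bigl(1+b_1z+\ldots+b_{m/2-1}z^{m/2-1}
+(\delta_++\delta_-)z^{m/2}\bigr)P(z)$. Put
\[
M^0=\frac{B^0}{(\delta_-,\pi)}\,w_+\oplus\frac{B^0}{(\delta_+,\pi)}\,w_-
\oplus\frac{B^0}{(\delta_+,\delta_-)}\,w .
\]
Then
\[W^*(X)\cong(B^0\ltimes M^0)\otimes\bigwedge(v_1,\ldots,v_{(n-m)/2-1}).\]
Modulo $4$, the ring $B^0$ lies in degree $0$, the $w_\pm$ have degree $n-1$,
and $w$ and the $v_i$ have degree $3$.
\end{theorem}
\begin{proof}
Put $b_i=e_{2i}$ and $\delta_\pm=s_\pm^2$. The ring $B$ is the quotient of the
polynomial ring on the $b_i$, $s_\pm$, $\eps_j$ and $p_k^{(j)}$ ($k<n_j/2$) by
$s_+s_-$, $s_\pm\eps$ and the $\rho_i$.

In the ring to which we applied Lemma \ref{link}, the sequence $s_+,s_-$ is
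regular. So $M=(s_+,s_-)/(s_+s_-,\eps(s_++s_-))$ has generators $v_\pm$ of
degree $m+n-1$, with the twist of $s_\pm$, subject to
\[
s_-v_+=s_+v_-=\eps(v_++v_-)=0.
\]
A monomial $s_+^is_-^{i'}\prod\eps_j^{a_j}$ is untwisted exactly when
$a_j\equiv i+i'\pmod2$ for all $j$. This identifies the untwisted part of $B$
with $B^0$.

Put $w_\pm=s_\pm v_\pm$ and $w=\eps v_+$. Before the $\rho_i$ are imposed, the
untwisted part of $M$ has a basis consisting of the elements
$\delta_\pm^iu\,w_\pm$ with $\pi\nmid u$ and the elements $uw$. Here $u$ runs
over the monomials in the $b_i$ and the $p_k^{(j)}$ ($k\le n_j/2$). Dividing
by the $\rho_i$ gives $M^0$. The exterior generators come from the $Q_k$ with
$k$ odd and $m<k\le n-3$.
\end{proof}

\subsection{Exceptional types}

If $H$ is a torus, then $d=0$ and (a) holds. For the other Levi subgroups we
prove the following in Section \ref{s52}.

\begin{theorem}\label{exc}
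For $G$ exceptional, \textup{(A1)} and \textup{(A2)} hold with the following
choices. Case \textup{(b)} applies in the rows with an entry in the last
column, and case \textup{(a)} in all the others.
\[
\begin{array}{l|l|l|l}
G&\text{core of }H&\mu_1,\ldots,\mu_d&\mu_{d+1}\\\hline
G_2&A_1,\ \tilde A_1&\text{the sum of the roots of that length}&\\\hline
F_4&\tilde A_1&y_1&\\
&A_1&y_2&\\
&A_1\tilde A_1,\ B_2&y_1,y_2&\\
&B_3&y_1,y_2,y_3&\\
&C_3&y_1,y_2,y_4&y_3\\\hline
E_6,E_7&A_1^k\ (k\le3)&c_2,c_4,\ldots,c_{2k}&\\
&D_4&c_2,c_4,c_6,c_8&\\\hline
E_7&(A_1^3)''&c_2,c_3,c_4&\\
&A_1^4&c_2,c_3,c_4,c_6&\\
&D_4A_1&c_2,c_3,c_4,c_6,c_8&c_5\\
&D_6&c_2,c_3,c_4,c_5,c_6,c_8&c_7\\\hline
E_8&A_1^k\ (k\le4)&g_1,\ldots,g_k&\\
&D_4&g_1,g_2,g_3,g_5&\\
&D_4A_1&g_1,\ldots,g_5&\\
&D_6&g_1,\ldots,g_5,g_7&g_6\\
&E_7&g_1,g_2,g_3,g_5,\ldots,g_8&g_4
\end{array}
\]
For the maximal Levi subgroups in case \textup{(b)}, the ring $B$ has
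generators $a,b$ (for $F_4$) or $a,b,c$, all with the non-trivial twist, and
the following relations.
\[
\begin{array}{l|l|l|l}
G,H&\text{degrees}&\text{relations}&\text{basis}\\\hline
F_4,C_3&2,6&a^2,\ ab,\ b^2&1,a,b\\
E_7,D_6&4,8,6&ac,\ bc,\ c^2+ab,\ b^2+a^4&1,a,\ldots,a^4,b,c,c^2\\
E_7,D_5A_1&4,8,2&ac,\ bc,\ c^6+ab,\ b^2+a^4&1,a,\ldots,a^4,b,c,\ldots,c^6\\
E_8,D_7&4,8,12&ac,\ b(c+a^3),\ b^2+a^4,\ c^2+a^6
 &1,a,\ldots,a^6,b,ab,a^2b,a^3b,c\\
E_8,E_7&6,10,14&ab,\ b^2+ac,\ bc+a^4,\ c^2&1,a,\ldots,a^4,b,b^2,c
\end{array}
\]
\end{theorem}

The ranks in case (a) are given by \eqref{ranka}. For the five varieties in
the second table, \eqref{rankb} gives the following ranks of
$W^0,W^1,W^2,W^3$.
\[
\begin{array}{l|ccccc}
&F_4,C_3&E_7,D_6&E_7,D_5A_1&E_8,D_7&E_8,E_7\\\hline
\text{untwisted}&1,0,0,1&4,3,0,1&9,9,3,3&6,0,6,12&4,0,0,4\\
\text{twisted}&0,2,2,0&3,4,1,0&3,9,9,3&6,0,6,12&0,4,4,0
\end{array}
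\]
The two remaining varieties in case (b) belong to the cores $I=D_4A_1\subset
D_5A_1$ and $I=D_6\subset D_7$. Their rings are obtained from those above by
tensoring over $A_H$ with the free module $A_I$.

\begin{remark}
The following check is not used in the proofs. For the first three of these
varieties, the untwisted part of \eqref{rankb} equals the Poincar\'e
polynomial of the corresponding split real flag manifold, which Lambert and
Rabelo \cite{LR} obtained by computer. For $(E_7,D_6)$, both are
\[1+t^8+t^{12}+t^{16}+t^{21}+t^{25}+t^{27}+t^{29}.\]
\end{remark}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

One more fact is needed; it is proved in Section \ref{s53}.

\begin{proposition}\label{compare}
Let $G$ be simple and $H\ne G$. Under $A_H\cong\Z_2[C_H]$, the sequences
$(\mu_j)$ and $(f_\omega)$ generate the same ideal and have isomorphic graded
Koszul algebras.
\end{proposition}

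If $H=G$, both theorems are trivial. If $G$ is simple and $H\ne G$, they
follow from Propositions \ref{main} and \ref{compare} and the verifications
above.

In general $X$ is a product of flag varieties of simple groups. The Koszul
complex is the tensor product of those of the factors, and so is the ring $K$.
A free abelian group of finite rank with an involution is a sum of trivial,
sign and regular representations. Hence $h^*$ takes tensor products of such
groups to tensor products, and Theorem \ref{A} follows from Lemma \ref{bous}.
\qed

\section{Polynomial relations}\label{s5}

\subsection{The generators in type $E$}\label{s51}

Let $G=E_n$ with $n\in\{7,8\}$. Let $H$ be the Levi subgroup whose roots are
orthogonal to a given root $\alpha$. It has type $D_6$ or $E_7$, so
$-1\in\cW_H$. We first determine the sets $\cW\omega_i\cap C_H$.

Their elements correspond to the $\cW$-orbits of pairs consisting of a vector
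in $\cW\omega_i$ and a root orthogonal to it. These orbits correspond in turn
to the components of the Dynkin diagram with node $i$ removed. Each component
contains an end node $k\in\{1,2,n\}$. So we obtain all elements by taking
$\alpha=\alpha_k$ and expressing $\omega_i$, for $i\neq k$, in the fundamental
weights of $\alpha_k^\perp$.

A base of $\alpha_k^\perp$ consists of the simple roots orthogonal to
$\alpha_k$ and one further root $\gamma_k$:
\begin{gather*}
\gamma_1=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5,\qquad
\gamma_2=\alpha_2+\alpha_3+2\alpha_4+\alpha_5,\\
\gamma_n=\alpha_2+\alpha_3+2(\alpha_4+\ldots+\alpha_{n-1})+\alpha_n.
\end{gather*}
In the Dynkin diagram of $\alpha_k^\perp$, the root $\gamma_1$ is joined to
$\alpha_6$, the root $\gamma_2$ to $\alpha_1$ and $\alpha_6$, and $\gamma_n$
to $\alpha_1$. Pairing $\omega_i$ with this base gives the following monomials
$x^\lambda$.
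\[
\begin{array}{l|cccccccc}
&\omega_1&\omega_2&\omega_3&\omega_4&\omega_5&\omega_6&\omega_7&\omega_8\\\hline
E_7,\ k=7&e_2&e_1s'&e_1e_3&e_1^2e_4&e_1^2s&e_1^2&&\\
E_7,\ k=1&&e_1s'&s'^2&e_2s'^2&e_3s'&e_4&s&\\
E_7,\ k=2&e_2&&e_1e_3&e_3^2&e_3s'&e_4&s&\\\hline
E_8,\ k=8&c_4&c_3c_5&c_3c_7&c_3^2c_8&c_3^2c_6&c_2c_3^2&c_3^2&\\
E_8,\ k=1&&c_3c_5&c_5^2&c_4c_5^2&c_5c_7&c_8&c_6&c_2\\
E_8,\ k=2&c_4&&c_3c_7&c_7^2&c_5c_7&c_8&c_6&c_2
\end{array}
\]
The distinct entries of each column add up to $f_{\omega_i}$. These sums are
the polynomials in Proposition \ref{E}(i) and in the column ``to $E_7$'' of
Proposition \ref{E}(iii).

\begin{proof}[Proof of Proposition \ref{E}]
(i) We have $S(2\lambda)=S(\lambda)^2$ modulo $2$. Multiplying out in
$A_{D_6}$, and omitting trailing zeros, we also find
\begin{align*}
e_1e_3&=S(2,1,1),&
e_1s'&=S(\tfrac32,(\tfrac12)^4,-\tfrac12),\\
e_3s'&=S((\tfrac32)^3,(\tfrac12)^2,-\tfrac12),&
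e_1^2s&=S(\tfrac52,(\tfrac12)^5)+e_1s',\\
e_1^2e_4&=S(3,1,1,1)+S(2,1^4),&
e_2s'^2&=S(2,2,1,1,1,-1)+S(2,1^4).
\end{align*}
The terms that have disappeared have integral coefficients $4,8$ in $e_1e_3$;
$6$ in $e_1s'$; $4,10,20$ in $e_3s'$; $4$ in $e_1^2e_4$; and $2$ in
$e_2s'^2$. By Lemma \ref{orbit}(ii), $S(\omega_i)$ therefore restricts to
$f_{\omega_i}$ for $i\ne5$, and $S(\omega_5)$ restricts to
$f_{\omega_5}+f_{\omega_2}$. This proves (i). Note that $\omega_2$ is lower
than $\omega_5$ in the dominance order.

(ii) The monoid $C_{E_6}$ lies in the root lattice, whereas no weight of
$c_3,c_5,c_7$ does. The elements of $\Omega_{E_6}$ have squared lengths
$2,4,6,12$, and they are the only elements of $C_{E_6}$ of these lengths. The
same lengths belong to the orbit sums $c_2,c_4,c_6,c_8$. By (i) and
\eqref{class}, these have non-zero restrictions to $D_4$. Now apply Lemma
\ref{orbit}(ii).

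(iii) The column ``to $D_6$'' follows from the column ``to $E_7$'' by
substituting (i) and using $e_5=ss'$ and $e_6=s^2+s'^2$. Let $\phi$ be one of
the eight polynomials in the $c_k$. We view it as a $\cW_H$-invariant function
on the weights of $E_7$ with values in $\Z_2$. Each of its monomials contains
an even number of factors $c_3,c_5,c_7$, so $\phi$ is supported on the root
lattice $\Lambda\cap\alpha^\perp$. Its restriction to the span of $D_6$ is
invariant under the exchange of $s$ and $s'$.

We claim that $\phi(w\lambda)=\phi(\lambda)$ whenever $w\in\cW$ and both
$\lambda$ and $w\lambda$ lie in $\alpha^\perp$. The root
$\beta=w^{-1}\alpha$ is orthogonal to $\lambda$.

If $\beta$ is not orthogonal to $\alpha$, some element $u$ of the group
generated by the reflections in $\alpha$ and $\beta$ sends $\alpha$ to
$\beta$. Then $wu$ fixes $\alpha$, so it lies in $\cW_H$, and
$wu\lambda=w\lambda$.

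If $\beta$ is orthogonal to $\alpha$, we use that $\cW_H$ is transitive on the
roots of $H$. We may assume that $\alpha=\varepsilon_7+\varepsilon_8$ and
$\beta=\varepsilon_7-\varepsilon_8$ in the standard coordinates of $E_8$. Then
$\lambda$ lies in the span of $D_6$. Let $u\in\cW$ change the signs of
$\varepsilon_6$ and $\varepsilon_8$. It interchanges $\alpha$ and $\beta$, and
on $D_6$ it interchanges $s$ and $s'$. Hence $wu\in\cW_H$ and
$\phi(w\lambda)=\phi(u\lambda)=\phi(\lambda)$. This proves the claim.

So $\phi$ extends to a $\cW$-invariant function $g$ on $\Lambda$ that vanishes
on the orbits missing $\alpha^\perp$. By Lemma \ref{orbit}(ii),
$g\in A_{E_8}$ restricts to $\phi$. Since $\phi=f_\omega$ and each $x^\lambda$
is $S_H(\lambda)$ plus shorter orbit sums, $g$ is $S(\omega)$ plus shorter
orbit sums. It has no constant term because $\phi$ has even rank.
\end{proof}

\subsection{The relations}\label{s52}

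\begin{proof}[Proof of Theorem \ref{exc}]
It suffices to treat one Levi subgroup for each core. We write $x$, $x_i$ and
$w$ for the standard representations of factors of type $A_1$. Dropping such a
factor sets its variable to zero.

\medskip\noindent\emph{Types $G_2$ and $F_4$.} For $G_2$ the two restrictions
are $x^2$ and $0$. For $F_4$, the cases $B_3$ and $C_3$ are given by
\eqref{F4}. For $C_3$ we put $a=e_1$ and $b=e_3$, and the socle of $B$ is
spanned by $a$ and $b$. Restricting further from $B_3$ gives
$(\Delta^2,x^2,\Delta^2x^2,\Delta^4x^2)$ on $A_1\tilde A_1$ and
$(e_1,\Delta^2,0,0)$ on $B_2$. The cases $A_1$ and $\tilde A_1$ follow.

\medskip\noindent\emph{$E_7$, core $D_6$.} The relations $c_2,c_3,c_4$
eliminate $e_2,s,e_4$. With $(a,b,c)=(e_1,e_3,s')$, the others become
\[
c_5=ac,\quad c_6=c^2+ab,\quad c_7=bc,\quad c_8=b^2+a^4.
\]
The elements $c_5,c_6,c_8$ have only the trivial common zero. The quotient by
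all four has the stated basis, and its socle is spanned by $a^4$ and $c^2$.

\medskip\noindent\emph{$E_7$, core $D_4A_1$.} Write
$(v,\theta,\sigma,\sigma')$ for the generators $(e_1,e_2,s_+,s_-)$ of
$A_{D_4}$. By \eqref{class},
\begin{gather*}
e_1\mapsto v,\quad e_2\mapsto\theta+x^2,\quad
e_3\mapsto\sigma\sigma'+vx^2,\quad
e_4\mapsto\sigma^2+\sigma'^2+\theta x^2,\\
s\mapsto x\sigma,\quad s'\mapsto x\sigma'.
\end{gather*}
With $a=\sigma$, $b=v\sigma'$ and $\eta=v^2+\sigma'^2$ we obtain
\begin{equation}\label{D4A1}
\begin{gathered}
c_2=\theta+x^2,\quad c_3=xa,\quad c_4=\eta+a^2+\theta x^2,\quad c_5=xb,\quad
c_6=x^2\eta+ab,\\
c_7=\eta c_3+x^2c_5,\quad c_8=b^2+\eta(a^2+x^2c_2).
\end{gathered}
\end{equation}
By triality there are three possible embeddings of $A_{D_5}$ in $A_{D_4}$.
Since $A_{D_5A_1}$ must contain $c_3=x\sigma$, it equals
$\Z_2[x,a,\theta,b,\eta]$.

In this ring $c_7$ is redundant, and $c_2,c_4$ eliminate $\theta,\eta$. Modulo
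these and $c_3=xa$, we have $c_6\equiv x^6+ab$ and $c_8\equiv b^2+a^4$. So
$c_2,c_3,c_4,c_6,c_8$ is regular. With $c=x$, the ring $B$ has the stated
presentation and basis, and its socle is spanned by $a^4$ and $c^6$.

\medskip\noindent\emph{$E_6$ and $E_7$, the remaining cores.} Setting $x=0$ in
\eqref{D4A1} gives the case $D_4$. To reach $A_1^4$, substitute
\[
v=wx_1,\quad\sigma=x_1x_2,\quad\sigma'=wx_2,\quad
\theta=w^2+x_1^2+x_2^2,\quad x=x_3.
\]
Let $\pi_k$ be the elementary symmetric functions of $w^2,x_1^2,x_2^2,x_3^2$,
and put $\eps=x_1x_2x_3$. Then
\begin{equation}\label{A14}
\begin{gathered}
c_2=\pi_1,\quad c_3=\eps,\quad c_4=\pi_2,\quad c_5=w^2\eps,\quad
c_6=\pi_3+\eps^2,\\
c_7=w^2(\pi_1+w^2)\eps,\quad c_8=c_2c_6+c_3c_5 .
\end{gathered}
\end{equation}
Since $\pi_4=w^2\eps^2$, the sequence $c_2,c_3,c_4,c_6$ is regular. It
generates an ideal containing the other $c_k$.

Setting $w=0$ gives $(A_1^3)''$, where $c_5,\ldots,c_8$ vanish. Setting some
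$x_i=0$ instead gives the other cores $A_1^k$, where $\eps=0$ and the ideal is
$(\pi_1,\ldots,\pi_k)$. The results for $E_6$ follow by Proposition
\ref{E}(ii).

\medskip\noindent\emph{$E_8$, core $E_7$.} The relations $g_1,g_2,g_3,g_5$
give $c_2=c_4=c_8=0$ and $c_6=c_3^2$. With $(a,b,c)=(c_3,c_5,c_7)$, the others
become
\[
g_4=ab,\quad g_6=b^2+ac,\quad g_7=bc+a^4,\quad g_8=c^2.
\]
The last three have only the trivial common zero. The quotient by all four has
the stated basis, and its socle is spanned by $a^4$ and $b^2$.

\medskip\noindent\emph{$E_8$, core $D_6$.} We work in
$A_{D_7}=\Z_2[e_1,\ldots,e_6]$, with $(a,b,c)=(e_1,e_3,e_5)$. The relations
$g_1,g_2,g_3$ give $e_2=0$, $e_4=a^2$ and $e_6=ab$. Then $g_4=ac$ and
$g_5=b^2+a^4$. Modulo $g_1,\ldots,g_5$ we have
\begin{equation}\label{D7}
g_6\equiv b(c+a^3),\qquad g_7\equiv c^2+a^6,\qquad
g_8\equiv a^5b\equiv a^2g_6.
\end{equation}
So $g_1,\ldots,g_5,g_7$ is regular, and $g_8$ is redundant. The ring $\bar A$
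has basis $\{1,a,\ldots,a^6,c\}\cdot\{1,b\}$. The ideal $(g_6)$ in it is
spanned by $b(c+a^3)$, $a^4b$, $a^5b$ and $a^6b$. This gives the stated basis
of $B$, whose socle is spanned by $a^6$ and $a^3b$.

\medskip\noindent\emph{$E_8$, core $D_4A_1$.} We keep the notation $a,b,c$ for
the restrictions of $e_1,e_3,e_5$, and put $y=x^2$. By \eqref{class},
$c=y(b+ay)$, and $e_6\equiv y(a^2+y^2)$ modulo $g_1,g_2$. So, modulo
$g_1,g_2$, the relations $g_3,g_4,g_5$ are equivalent to
\[
ab=y^3+a^2y,\qquad y^4=0,\qquad b^2=a^4.
\]
Hence $g_1,\ldots,g_5$ have only the trivial common zero. Modulo these five
elements, \eqref{D7} gives
\begin{align*}
g_6&\equiv yb^2+(y^2+a^2)ab\equiv ya^4+y(y^2+a^2)^2=y^5\equiv0,\\
g_7&\equiv y^2b^2+a^6\equiv y^2a^4+(ab)^2\equiv y^6\equiv0,
\end{align*}
and therefore also $g_8\equiv0$.

\medskip\noindent\emph{$E_8$, the remaining cores.} On $D_4$ we have
$c_3=c_5=c_7=0$. So $g_1,g_2,g_3,g_5$ become $c_2,c_4,c_6,c_8$, and the other
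$g_i$ vanish. On $A_1^4$, \eqref{A14} gives $g_k=\pi_k$ for $k\le4$ and
$g_5=\pi_1\pi_3+\pi_4$. The elements $g_6,g_7,g_8$ are redundant by the
previous case. Setting variables to zero gives $A_1^k$.

\medskip
In each instance of (b) the socle of $B$ has dimension two, so (A2) holds.
Finally, in the five maximal cases $\Pic(X)/2$ has order two. The highest
weights of $a,b,c$ do not lie in $\Lambda$, so these generators have the
non-trivial twist.
\end{proof}

\subsection{The polynomials $f_\omega$}\label{s53}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $\mu_\omega$ be the restriction of the generator belonging to
$\omega\in\Omega_G$. Replacing $s_+$ by $s_++s_-$ affects neither the ideal
nor the Koszul algebra, so we may ignore this change. By Lemma
\ref{orbit}(ii),
\begin{equation}\label{lead}
\mu_\omega=f_\omega+\bigl(\text{monomials }x^\lambda\text{ with }
\lambda\in C_H\cap\Lambda\text{ shorter than }\omega\bigr).
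\end{equation}
In the ordinary types $\mu_\omega=f_\omega$, as noted after \eqref{class}.

For $G_2$ and $F_4$, the formulas above show that each $\mu_\omega$ is a
single monomial or zero. This includes the Levi subgroups with a factor $A_2$,
whose generator restricts to $x^2$. If $\cW\omega\cap C_H$ is empty, then
$\mu_\omega=0$ by Lemma \ref{orbit}(ii). Otherwise \eqref{lead} forces
$\mu_\omega=f_\omega$.

Now let $G=E_7$ or $E_8$. Write $\lambda\in C_H\cap\Lambda$ as
$\lambda=\sum n_i\lambda_i$, with $n_i\ge0$ and $\lambda_i=w\omega_i$ for some
$w\in\cW$. Suppose $n_i>0$. Since $-w_H\in\cW$ fixes $\lambda$, it fixes
$\lambda_i$. Every root that is non-negative on $\lambda$ is non-negative on
$\lambda_i$. So $\lambda_i\in C_H$, and $x^{\lambda_i}$ is a term of
$\mu_{\omega_i}$. It follows that $x^\lambda$ has degree
$\sum n_i|\mu_{\omega_i}|$.

By homogeneity, an extra term in \eqref{lead} thus comes from a dominant
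weight $\sum n_i\omega_i$ that is shorter than $\omega$ and has the same
degree. For $\omega_1,\omega_2,\ldots$, the degrees and squared lengths are
\[
\begin{array}{l|l|l}
&\text{degrees}&\text{squared lengths}\\\hline
E_7&4,10,12,16,14,8,6&2,\tfrac72,6,12,\tfrac{15}2,4,\tfrac32\\[2pt]
E_8&8,16,20,28,24,16,12,4&4,8,14,30,20,12,6,2
\end{array}
\]
The inverse Cartan matrix gives the squared length of each of the finitely
many dominant weights of a given degree. The only possibilities turn out to be
the following:
\begin{itemize}
\item $\omega=\omega_4$ and the weight $\omega_2+\omega_7$, of squared length
$8$ in $E_7$ and $26$ in $E_8$;
\item $\omega=\omega_6$ and the weight $\omega_2$, in $E_8$.
\end{itemize}
In particular $\mu_{\omega_2}=f_{\omega_2}$, and every extra term is divisible
by a term of $f_{\omega_2}$.

On every core, $\mu_{\omega_2}$, which is $c_5$ or $c_3c_5$, is a monomial or
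zero by Section \ref{s52}. Since $A_H\to A_I$ is injective, Lemma
\ref{orbit}(ii) gives
\[|\cW\omega_2\cap C_H|\le|\cW\omega_2\cap C_I|\le1.\]
Therefore $\mu_\omega=f_\omega+a_\omega f_{\omega_2}$, where $a_\omega$ is
homogeneous and untwisted and $a_{\omega_2}=0$. So the ideals agree, and
$u_\omega\mapsto u_\omega+a_\omega u_{\omega_2}$ is an isomorphism of Koszul
algebras.

Finally let $H\subset E_6\subset E_7$. Each element of $C_H$ is conjugate
under $\cW_{E_6}$ to an element of $C_{E_6}$. By Proposition \ref{E}(ii), the
elements $\mu_\omega$ and $f_\omega$ for $E_6$ are those for $E_7$ with
$\omega=\omega_1,\omega_6,\omega_3,\omega_4$, and $f_{\omega_2}=0$. So
$\mu_\omega=f_\omega$ by the previous case.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} P. Balmer and B. Calm\`es, `Witt groups of Grassmann varieties',
arXiv:0807.3296.
\bibitem{C} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes
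and complex characters} (Wiley, 1985).
\bibitem{H} T. Hemmert, `KO-theory of complex flag varieties of ordinary
type', arXiv:1902.00713.
\bibitem{HZ} T. Hemmert and M. Zibrowius, `The Witt rings of many flag
varieties are exterior algebras', arXiv:2112.00598.
\bibitem{HMW} T. Hudson, \'A. K. Matszangosz and M. Wendt, `Chow-Witt rings
and topology of flag varieties', arXiv:2302.11003.
\bibitem{LR} J. Lambert and L. Rabelo, `Integral homology and Poincar\'e
polynomials of classical and exceptional real flag manifolds',
arXiv:2605.04944.
\bibitem{P} H. Pittie, `Homogeneous vector bundles on homogeneous spaces',
\emph{Topology} 11 (1972) 199--203.
\bibitem{S} R. Steinberg, `On a theorem of Pittie', \emph{Topology} 14 (1975)
173--177.
\bibitem{Z1} M. Zibrowius, `KO-rings of full flag varieties', \emph{Trans.
Amer. Math. Soc.} 367 (2015) 2997--3016.
\bibitem{Z2} M. Zibrowius, `Witt groups of complex cellular varieties',
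\emph{Documenta Math.} 16 (2011) 465--511.
\bibitem{Z3} M. Zibrowius, `Twisted Witt groups of flag varieties',
\emph{J. K-Theory} 14 (2014) 139--184, arXiv:1305.6492.
\end{thebibliography}
\end{document}
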